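\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\iip}{ideal intersection property}
\newcommand{\riip}{regular ideal intersection property}
\newcommand{\cstar}{\hbox{$C^*$}}
\newcommand{\dperp}{{\perp\perp}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Ideal intersections and quotients]{Ideal intersections and quotients by regular ideals: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a \cstar-subalgebra of $A$ with the \iip, and let $J$ be a regular ideal of $A$. We prove, in a few lines and from the definitions, that $B/(J\cap B)$ has the \iip\ in $A/J$. Brown, Fuller, Pitts and Reznikoff obtained this for regular inclusions, at first in the presence of a faithful invariant conditional expectation. Our argument uses no normalizers, no expectation, and no correspondence between the ideals of $A$ and those of $B$. We also give short proofs of their theorems on the Boolean algebra of regular ideals and on quotients of Cartan inclusions.
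\end{abstract}

\maketitle

\section{Introduction}

A \cstar-subalgebra $B\subseteq A$ has the \emph{\iip} if each non-zero ideal of $A$ contains a non-zero element of $B$. Two standard examples are the following.
\begin{enumerate}
\item The diagonal of a graph algebra has the property when the graph satisfies condition~(L), by the Cuntz--Krieger uniqueness theorem \cite{KPR}.
\item So does $C_0(X)\subseteq C_0(X)\rtimes_r\Gamma$ when the discrete group $\Gamma$ acts topologically freely \cite{AS}.
\end{enumerate}
The property can be lost in a quotient; an irrational rotation of the disk provides an example \cite[Example~4.6]{BFPR}.

Brown, Fuller, Pitts and Reznikoff discovered that this loss does not occur when the ideal is \emph{regular}, meaning equal to its double annihilator. They first treated graph algebras \cite{BFPRgraph}. Their general result, the main theorem of \cite{BFPR}, concerns a regular inclusion $B\subseteq A$ with a faithful conditional expectation that is invariant under a $*$-semigroup of normalizers with dense span. It states that if $B$ has the \iip\ in $A$ and $J$ is a regular ideal of $A$, then $B/(J\cap B)$ has the \iip\ in $A/J$ \cite[Theorem~4.2]{BFPR}. The proof rests on an isomorphism between the regular ideals of $A$ and the invariant regular ideals of $B$ \cite[Theorem~3.24]{BFPR}.

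Exel \cite{Exel} then obtained this isomorphism with no expectation, assuming the \iip\ and an invariance axiom which all regular inclusions satisfy. In \cite[Section~4]{BFPRII}, the authors of \cite{BFPR} prove the quotient theorem for regular inclusions, again with no expectation. That is the closest earlier result known to us.

Theorem~\ref{thm: main} below proves the quotient theorem for an arbitrary \cstar-subalgebra. Its proof needs only two one-line facts about annihilators. As in \cite{BFPR} and \cite{BFPRII}, we intersect the preimage of an ideal of $A/J$ with $J^\perp$. The simplification is that any non-zero element of $B$ in this intersection survives in $A/J$, merely because $J\cap J^\perp=\{0\}$. There is thus no need to compare annihilators in $A$ with annihilators in $B$, and the whole theory supporting that comparison can be omitted. Example~\ref{ex: matrices} shows that the comparison made in \cite{BFPR} is in fact false in our generality.

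Two further results of \cite{BFPR} do involve normalizers: the isomorphism just mentioned, and the theorem that Cartan inclusions pass to quotients by regular ideals. We derive both, at full strength, from one description of a regular ideal, Proposition~\ref{prop: test}. This part of the paper streamlines ideas from \cite{Exel} and \cite{BFPR}, as indicated in the text.

Section~\ref{sec: prelim} fixes notation. The main theorem and a converse are in Section~\ref{sec: quotients}, which is independent of the later sections. Section~\ref{sec: regular} treats the Boolean algebra isomorphism, and Section~\ref{sec: Cartan} treats Cartan inclusions.

\section{Preliminaries on regular ideals}\label{sec: prelim}

Ideals are closed and two-sided, hence self-adjoint. We write $J\unlhd A$ when $J$ is an ideal of the \cstar-algebra $A$. For $X\subseteq A$ put
\[
X^\perp=\{a\in A : ax=xa=0 \text{ for every } x\in X\}.
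\]
When $X$ lies in a \cstar-subalgebra $B$, its annihilator in $B$ is $X^{\perp_B}=X^\perp\cap B$. The annihilator of an ideal is an ideal.

\begin{definition}
We call $J\unlhd A$ \emph{regular} when $J^\dperp=J$.
\end{definition}

The two facts needed for the main theorem are these.

\begin{lemma}\label{lem: basic}
Let $J,L\unlhd A$.
\begin{enumerate}
\item[(i)] $J\cap J^\perp=\{0\}$.
\item[(ii)] If $L\cap J=\{0\}$, then $L\subseteq J^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in J\cap J^\perp$, then $x^*\in J$, so $x^*x=0$. This gives (i). For (ii), both $LJ$ and $JL$ lie in $L\cap J$.
\end{proof}

The remaining facts are not used until Section~\ref{sec: regular}. Since $X\subseteq X^\dperp$ and $\perp$ reverses inclusions, $X^{\perp\perp\perp}=X^\perp$. Hence every ideal of the form $X^\perp$ is regular. As $X^\perp\cap Y^\perp=(X\cup Y)^\perp$, the intersection of two regular ideals is regular. The regular ideals form a Boolean algebra with meet $\cap$ and complement $\perp$ \cite[Lemma~1.4]{Ham}.

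\section{Quotients by regular ideals}\label{sec: quotients}

Given $J\unlhd A$, we write $q\colon A\to A/J$ for the quotient map and identify $B/(J\cap B)$ with $q(B)$. Unlike \cite{BFPR}, we do not require $B$ to contain an approximate unit for $A$. The following theorem contains \cite[Theorem~4.2]{BFPR}.

\begin{theorem}\label{thm: main}
Let $B$ be any \cstar-subalgebra of $A$ with the \iip, and let $J\unlhd A$ be regular. Then $B/(J\cap B)\subseteq A/J$ has the \iip.
\end{theorem}

\begin{proof}
Let $I\unlhd A/J$ be non-zero, and put $L=q^{-1}(I)$. Then $L\not\subseteq J=(J^\perp)^\perp$, so the ideal $L\cap J^\perp$ is non-zero by Lemma~\ref{lem: basic}(ii). It therefore contains a non-zero element $b\in B$. By Lemma~\ref{lem: basic}(i), $b\notin J$. Thus $0\neq q(b)\in I\cap q(B)$.
\end{proof}

\begin{remark}
The ideal $L\cap J^\perp$ is taken from the proof in \cite{BFPR}. There its intersection with $B$ is computed by means of the identity
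\begin{equation}\label{eq: compare}
J^\perp\cap B=(J\cap B)^{\perp_B},
\end{equation}
and that step calls on \cite[Propositions~3.7 and~3.19, Theorem~3.24]{BFPR}. The proof in \cite[Section~4]{BFPRII} also passes through $L\cap J^\perp$. We have seen only excerpts of that proof, so our comparison with it is based on its setting of regular inclusions.

Applying the \iip\ to the intersection of an ideal with an annihilator is also the mechanism of \cite[Lemma~3.2]{Exel}, which needs no invariance axiom and from which Theorem~\ref{thm: main} could be deduced. There is a classical analogue for modules as well: an essential submodule containing a closed submodule $C$ remains essential modulo $C$ \cite[Chapter~1]{Goodearl}.
\end{remark}

No proof relying on \eqref{eq: compare} can give Theorem~\ref{thm: main}, even for unital inclusions in finite dimensions.

\begin{example}\label{ex: matrices}
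Let $A=M_2(\bC)\oplus M_2(\bC)$ and
\[
B=\{\diag(s,t)\oplus\diag(t,u) : s,t,u\in\bC\}.
\]
Each summand of $A$ contains a non-zero element of $B$, so the \iip\ holds. The ideal $J=M_2(\bC)\oplus 0$ is regular, and $J\cap B$ is spanned by $\diag(1,0)\oplus 0$. The element $\diag(0,1)\oplus\diag(1,0)$ of $B$ annihilates $J\cap B$ but not $J$. Hence \eqref{eq: compare} fails.
\end{example}

The one hypothesis on $J$ in Theorem~\ref{thm: main} cannot be weakened.

\begin{proposition}
Let $J\unlhd A$. Suppose that $q(B)\subseteq A/J$ has the \iip\ whenever the \cstar-subalgebra $B\subseteq A$ has it. Then $J$ is regular.
\end{proposition}

\begin{proof}
Take $B=J+J^\perp$. If $L\unlhd A$ and $L\cap B=\{0\}$, then $L\subseteq J^\perp\subseteq B$ by Lemma~\ref{lem: basic}(ii), so $L=\{0\}$. Thus $B$ has the \iip. The ideal $q(J^\dperp)$ annihilates the ideal $q(J^\perp)=q(B)$, so the two intersect trivially by Lemma~\ref{lem: basic}(i). The hypothesis now gives $q(J^\dperp)=\{0\}$, that is, $J^\dperp=J$.
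\end{proof}

\section{Regular ideals in regular inclusions}\label{sec: regular}

\begin{definition}
Let $B$ be a \cstar-subalgebra of $A$. A \emph{normalizer} is an $n\in A$ with $nBn^*\cup n^*Bn\subseteq B$. The inclusion $B\subseteq A$ is \emph{regular} if the normalizers have dense span in $A$. An ideal $K\unlhd B$ is \emph{invariant} if $nKn^*\subseteq K$ for every normalizer $n$. The inclusion has the \emph{\riip} if each non-zero regular ideal of $A$ contains a non-zero element of $B$.
\end{definition}

Observe that $J\cap B$ is invariant for every $J\unlhd A$. The next lemma is the only place in this section where we compute with normalizers. Compare \cite[Proposition~4.2]{Exel} and the proof of \cite[Proposition~3.22]{BFPR}.

\begin{lemma}\label{lem: ann}
Let $B\subseteq A$ be a regular inclusion and let $K\unlhd B$ be invariant. Then $K^\perp=\{a\in A: aK=\{0\}\}$, and this is a regular ideal of $A$.
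\end{lemma}

\begin{proof}
The set $R=\{a\in A:aK=\{0\}\}$ is a closed left ideal. For $a\in R$, $k\in K$ and a normalizer $n$,
\[
(ank)(ank)^*=a(nkk^*n^*)a^*=0,
\]
so $an\in R$. By density, $R$ is an ideal. Both $R$ and $K$ are then self-adjoint, so $KR=\{0\}$ and $R=K^\perp$. An ideal of this form is regular.
\end{proof}

Membership in a regular ideal can now be tested by multiplying by elements of $B$. Under the \iip\ this follows from \cite[Corollary~3.4]{Exel}. The same idea works under the weaker hypothesis used in \cite{BFPR}.

\begin{proposition}\label{prop: test}
Let $B\subseteq A$ be a regular inclusion with the \riip, let $J\unlhd A$ be regular, and put $M=J^\perp\cap B$. Then
\[
J=M^\perp=\{a\in A: aM=\{0\}\}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem: ann} gives the second equality, and shows that $M^\perp\cap J^\perp$ is a regular ideal of $A$. Its intersection with $B$ is $M^{\perp_B}\cap M=\{0\}$, so it is zero. Hence $M^\perp\subseteq J^\dperp=J$. The reverse containment holds because $M\subseteq J^\perp$.
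\end{proof}

A conditional expectation $E\colon A\to B$ is a positive, contractive $B$-bimodule projection onto $B$. It is \emph{faithful} if $E(a^*a)=0$ forces $a=0$. No invariance of $E$ is assumed below.

\begin{corollary}\label{cor: E}
In the setting of Proposition~\ref{prop: test}, let $E\colon A\to B$ be a conditional expectation. Then $E(J)=J\cap B$. If $E$ is faithful, then
\[
J=\{a\in A: E(a^*a)\in J\cap B\}.
\]
\end{corollary}

\begin{proof}
For $a\in J$ and $m\in M$ we have $E(a)m=E(am)=0$, so $E(a)\in J$ by Proposition~\ref{prop: test}. This proves the first statement and one containment in the second. If $E(a^*a)\in J$, then $E((am)^*am)=m^*E(a^*a)m=0$ for every $m\in M$. For faithful $E$ this gives $aM=\{0\}$, whence $a\in J$.
\end{proof}

We can now recover \cite[Theorem~3.24]{BFPR}, including its formula for the inverse. The formula $K\mapsto K^\dperp$ is due to Exel \cite[Theorem~3.5]{Exel}.

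\begin{theorem}\label{thm: Boolean}
Let $B\subseteq A$ be a regular inclusion with the \riip. The invariant regular ideals of $B$ form a Boolean subalgebra of the regular ideals of $B$, and $J\mapsto J\cap B$ is an isomorphism from the Boolean algebra of regular ideals of $A$ onto it. The inverse is $K\mapsto K^\dperp$. For any faithful conditional expectation $E\colon A\to B$, the inverse is also given by
\[
K\mapsto\{a\in A: E(a^*a)\in K\}.
\]
\end{theorem}

\begin{proof}
Let $J\unlhd A$ be regular. Intersecting the equality of Proposition~\ref{prop: test} with $B$ gives
\[
J\cap B=(J^\perp\cap B)^{\perp_B}.
\]
So the invariant ideal $J\cap B$ is regular in $B$, and the map $J\mapsto J\cap B$ preserves complements. It plainly preserves intersections, so it is a Boolean homomorphism. Its kernel is trivial by the \riip, so it is injective.

Let $K\unlhd B$ be invariant and regular. By Lemma~\ref{lem: ann}, $K^\perp$ is a regular ideal of $A$, and it is mapped to $K^{\perp_B}$. Its complement $K^\dperp$ is therefore mapped to $(K^{\perp_B})^{\perp_B}=K$. This identifies the range and the inverse. The last statement is Corollary~\ref{cor: E}.
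\end{proof}

\section{An application to Cartan inclusions}\label{sec: Cartan}

\begin{definition}[\cite{Ren}]
A regular inclusion $D\subseteq A$ is \emph{Cartan} if $D$ is maximal abelian in $A$, contains an approximate unit for $A$, and is the range of a faithful conditional expectation $E\colon A\to D$.
\end{definition}

We quote one standard result, which is also used in \cite{BFPR}: every Cartan inclusion has the \iip\ (see \cite[Corollary~3.2]{NR} or \cite[Theorem~6.1]{Pitts}). Section~\ref{sec: regular} therefore applies to Cartan inclusions. The next theorem is \cite[Theorem~4.8]{BFPR}, and the last paragraph of our proof condenses the commutator argument given there.

\begin{theorem}
Let $D\subseteq A$ be a Cartan inclusion and let $J\unlhd A$ be regular. Then $D/(J\cap D)\subseteq A/J$ is a Cartan inclusion.
\end{theorem}

\begin{proof}
The quotient map $q$ sends normalizers of $D$ to normalizers of $q(D)$, and approximate units to approximate units. So $q(D)\subseteq A/J$ is regular, and $q(D)$ contains an approximate unit for $A/J$. By Corollary~\ref{cor: E}, $E(J)\subseteq J$. Hence $q(a)\mapsto q(E(a))$ is well defined, and it inherits from $E$ the properties of a conditional expectation onto $q(D)$. It is faithful, since $E(a^*a)\in J$ implies $a\in J$ by the same corollary.

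Suppose $q(a)$ commutes with $q(D)$, and let $m\in J^\perp\cap D$. For every $d\in D$ we have $ad-da\in J$, so
\[
(am)d-d(am)=(ad-da)m=0.
\]
Thus $am\in D$, and $(a-E(a))m=am-E(am)=0$. Proposition~\ref{prop: test} gives $a-E(a)\in J$, so $q(a)\in q(D)$. Hence $q(D)$ is maximal abelian.
\end{proof}

\end{document}
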